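\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\vX}{\mathfrak X}
\newcommand{\sV}{\mathsf V}
\newcommand{\sH}{\mathsf H}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\CIM}{\cC_{\mathrm{IM}}}
\newcommand{\Ccl}{\cC_{\mathrm{cl}}}
\newcommand{\Cnd}{\cC_{\mathrm{nd}}}

\begin{document}

\title[Observables of higher Dirac structures]
{Observables of higher Dirac structures and the uniqueness of their
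embedding in higher Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miti and Zambon embedded the $L_\infty$-algebra of observables of a
multisymplectic form in the $L_\infty$-algebra of the higher Courant algebroid
twisted by that form. We strengthen their theorem in two ways. First, we
construct the embedding for every higher Dirac structure, and more generally
for every Lie algebroid with a closed IM form. Second, we prove that it is the
only non-zero natural $L_\infty$-morphism between the two algebras, both in this
generality and among multisymplectic manifolds. We also compute the pullback of
the embeddings attached to two gauge-related structures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We begin with the lowest degree, where only ordinary Lie algebras appear.

{\bf The Dirac case.}
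Let $L\subset TM\oplus T^*M$ be a Dirac structure. It determines two Lie
algebras:
\begin{itemize}
\item[a)] the pairs $(X,f)$ with $X+df\in\Gamma(L)$, the bracket of $(X,f)$ and
$(Y,g)$ being $([X,Y],X(g))$;
\item[b)] the sections of $L\oplus\RR$, with the bracket
\[
[(X+\xi,f),(Y+\eta,g)]=\big([X+\xi,Y+\eta],\;X(g)-Y(f)-\eta(X)\big).
\]
\end{itemize}
The map $(X,f)\mapsto(X+df,f)$ embeds a) in b). This map underlies the
prequantization of symplectic, Poisson and Dirac manifolds, see \cite{WZ}.

Miti and Zambon \cite{MZ} extended the symplectic instance of this map to closed
non-degenerate forms $\omega$ of any degree $n+1$. The Lie algebras then become
$L_\infty$-algebras, and the embedding acquires higher components, which they
obtain from an Ansatz with Bernoulli numbers as coefficients. This leaves two
questions. Does the embedding exist for all higher Dirac structures? And does a
different Ansatz, for instance one involving derivatives of the entries or of
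$\omega$, lead to a different embedding?

\bigskip
{\bf Main results.}
Fix $n\ge1$. We work with a Lie algebroid $A\to M$ and a closed IM form
$\sigma\colon A\to\wedge^nT^*M$ (Definition \ref{def:IM}). Closed $(n+1)$-forms
are the case $A=TM$. Every isotropic involutive subbundle of
$TM\oplus\wedge^nT^*M$, so every higher Dirac structure, is also an example. The
pair $(A,\sigma)$ has an $L_\infty$-algebra of observables $L_\infty(A,\sigma)$,
and the bundle $E_A:=A\oplus\wedge^{n-1}T^*M$ has a Courant-type
$L_\infty$-algebra $L_\infty(E_A,\sigma)$. For a multisymplectic form they are
the two algebras of \cite{MZ}.

\begin{itemize}
\item[A)] \emph{Existence} (Theorem \ref{thm:emb}). For every $(A,\sigma)$ there
is an explicit $L_\infty$-embedding
\[
\psi\colon L_\infty(A,\sigma)\longrightarrow L_\infty(E_A,\sigma),
\]
which for multisymplectic forms is the embedding of \cite{MZ}. There is no
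assumption on the rank of the anchor or of $\sigma$.

\item[B)] \emph{Uniqueness} (Theorem \ref{thm:unique}). Apart from zero, $\psi$
is the only $L_\infty$-morphism between these algebras that is natural and
depends smoothly on parameters. This remains true for morphisms defined only on
multisymplectic manifolds and natural under their embeddings. It also remains
true for morphisms defined only for closed forms in one dimension $m\ge n+1$ and
natural under open embeddings. For closed forms and arbitrary smooth maps,
smooth dependence on parameters need not be assumed.

\item[C)] \emph{Gauge transformations} (Theorem \ref{thm:gauge}). For any
$n$-form $B$, the pullback of the embeddings for $\sigma$ and for its gauge
transform by $B$ is the algebra of observables that preserve $B$. This gives the
compatibility with homotopy moment maps proved in \cite{MZ}, together with its
converse.
\end{itemize}

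In B) we do not prescribe the linear part of the morphism, and we do not assume
that its components are differential operators or polynomial in $\omega$.

To prove A) we encode all multibrackets in one generating function. We then show
that the whole of $L_\infty(E_A,\sigma)$ is isomorphic to an abelian extension
of $\Gamma(A)$ whose brackets contain no Bernoulli numbers. The observables
embed in this extension by an exponential. To prove B) we use a two-parameter
scaling argument, which reduces an arbitrary natural operator to finitely many
constants. The morphism equations then determine the constants.

\bigskip
{\bf Relation to the literature.}
The observables were introduced by Rogers \cite{R1} for multisymplectic forms
and by Zambon \cite{Z} for isotropic involutive subbundles. The
$L_\infty$-algebra of a higher Courant algebroid was computed in \cite{Z} from
the constructions of Fiorenza--Manetti \cite{FMa1} and Getzler \cite{G}. For
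multisymplectic forms the embedding is due to Rogers \cite{R2} when $n=2$. For
all $n$ it was proposed by Ritter--S\"amann \cite{RS} and proved in
\cite[\S4]{MZ}, where it is also noted that degenerate closed forms can be
allowed. The closest later work is by Fiorenza and Miti \cite{FM}. They recover
the morphism for closed forms from the universal property of homotopy fibers,
and they construct a further morphism to the untwisted algebra one degree
higher. So existence for $A=TM$ is known, and so is existence for $n=1$. To our
knowledge the other cases of A), the statement B), and the universal property in
C) are new.

Several of our tools are borrowed. Conjugating $d$ by the exponential of a
contraction is the method of Cartan homotopies \cite{FMa2}. The cocycle formed
by the iterated contractions of $\omega$ appears in \cite{FRS,FLZ,RW}, and for
$n=2$ the Courant algebra is compared with a strict \v{C}ech model in
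\cite[\S5]{FRS}. Scaling followed by invariant theory is the standard approach
to natural operators \cite{KMS}. The idea that naturality under all smooth maps
can replace analytic hypotheses comes from \cite{FH}. Proposition
\ref{prop:wheels} is in substance due to Markl \cite{Ma}, and we include a proof
under our hypotheses.

\bigskip
{\bf Structure of the paper:}
In \S\ref{sec:background} we set up generating functions, and in
\S\ref{sec:two} we define the two $L_\infty$-algebras. Result A) is proved in
\S\ref{sec:emb}. Result C) comes next, in \S\ref{sec:gauge}, because it is used
in the proof of B) in \S\ref{sec:unique}. The appendices contain the proofs of
two propositions needed for B).

\section{Background on $L_\infty$-algebras}\label{sec:background}

This section fixes signs and recalls a standard way of checking the
$L_\infty$-identities in all arities at once.

\subsection{Conventions}
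By a \emph{family} $f$ from a graded vector space $V$ to $V'$ we mean graded
symmetric maps $f_k\colon V^{\otimes k}\to V'$, $k\ge1$, all of the same degree.
A degree $1$ family $m$ from $V$ to itself defines a coderivation $Q_m$ of the
symmetric coalgebra $S^{\ge1}V$. It is an \emph{$L_\infty[1]$-structure} if
$Q_m^2=0$. A degree $0$ family $f$ defines a coalgebra morphism $\hat f$. We say
that $f$ \emph{intertwines} $m$ and $m'$ if $\hat fQ_m=Q_{m'}\hat f$. When $m$
and $m'$ are $L_\infty[1]$-structures, such an $f$ is a \emph{morphism}, and it
is an \emph{embedding} if $f_1$ is injective.

As in \cite[\S2]{MZ}, $L_\infty$-structures on $U$ and their morphisms
correspond to the above on $V=U[1]$, through the d\'ecalage sign
$(-1)^{\sum_i(k-i)|u_i|}$ on $u_1\otimes\dots\otimes u_k$. All multilinear maps
that we define explicitly vanish when two entries have non-zero degree in $U$.
We display their values only when all entries but the last have degree zero. The
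sign is then $+1$, so the same formula and symbol serve on $U$ and on $U[1]$.

\begin{remark}\label{rem:cancel}
Suppose that $g$ intertwines $m'$ and $m''$ and that $g_1$ is injective. Then
$\hat g$ is injective. Hence $m'$ is an $L_\infty[1]$-structure if $m''$ is, and
the converse holds if $g_1$ is bijective. For the same reason, if $g\circ f$
intertwines $m$ and $m''$, then $f$ intertwines $m$ and $m'$.
\end{remark}

\subsection{Generating functions}
Let $R$ be the free graded commutative algebra with countably many generators in
each integer degree. Multilinear maps extend to $V\otimes R$ by the Koszul rule.
A \emph{point} of $V$ is a degree $0$ element $x=\sum_iv_ir_i$ of $V\otimes R$.
For a family $f$ the Koszul rule gives
\[
f_k(x,\dots,x)=\sum f_k(v_{i_1},\dots,v_{i_k})\,r_{i_k}\cdots r_{i_1}.
\]
The \emph{generating function} of $f$, and its derivative in the direction
$y\in V\otimes R$, are
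\[
f(x):=\sum_{k\ge1}\frac{f_k(x,\dots,x)}{k!},\qquad
Df_x(y):=\sum_{k\ge1}\frac{f_k(y,x,\dots,x)}{(k-1)!}.
\]
Identities between such series are read separately in each polynomial degree in
$x$. If the $r_i$ are distinct generators, then $f_k(v_1,\dots,v_k)$ is the
coefficient of $r_k\cdots r_1$ in $f(v_1r_1+\dots+v_kr_k)$. So a family is
determined by its generating function. Conversely, a series built from
multilinear operations defines a family by symmetrization. If $y$ has degree $1$
and $\varepsilon$ is a generator of degree $-1$ not occurring in $x$ or $y$,
then
\begin{equation}\label{eq:eps}
f(x+y\varepsilon)=f(x)+Df_x(y)\,\varepsilon .
\end{equation}

\begin{lemma}\label{lem:points}
A degree $1$ family $m$ is an $L_\infty[1]$-structure if and only if
$Dm_x(m(x))=0$ for all points $x$. A degree $0$ family $f$ intertwines $m$ and
$m'$ if and only if
\[
Df_x(m(x))=m'(f(x))
\]
for all points $x$. Composition of coalgebra morphisms corresponds to
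composition of generating functions.
\end{lemma}
\begin{proof}
After adjoining a unit to the coalgebra we have $Q_m(e^x)=m(x)e^x$ and
$\hat f(e^x)=e^{f(x)}$. Hence the corestrictions of $Q_m^2$, of
$\hat fQ_m-Q_{m'}\hat f$ and of $\hat g\hat f$ send $e^x$ to $Dm_x(m(x))$, to
$Df_x(m(x))-m'(f(x))$ and to $g(f(x))$. These three maps are a coderivation, a
coderivation along $\hat f$ and a coalgebra morphism, so each is determined by
its corestriction.
\end{proof}

\section{Two $L_\infty$-algebras associated to closed IM forms}\label{sec:two}

We now define the source and the target of the embedding. Their higher Jacobi
identities will be proved in \S\ref{sec:emb}.

\subsection{Closed IM forms}
Let $A\to M$ be a Lie algebroid with anchor $\rho$. For $a\in\Gamma(A)$ we write
$\iota_a$ and $\cL_a$ for the operators $\iota_{\rho(a)}$ and $\cL_{\rho(a)}$ on
$\Omega(M)$.

\begin{definition}[\cite{AC,BC}]\label{def:IM}
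A \emph{closed IM (infinitesimally multiplicative) $(n+1)$-form} is a bundle map
$\sigma\colon A\to\wedge^nT^*M$ such that, for all $a,b\in\Gamma(A)$,
\begin{equation}\label{eq:IM}
\iota_a\sigma(b)+\iota_b\sigma(a)=0,\qquad
\sigma([a,b])=\cL_a\sigma(b)-\iota_b\,d\sigma(a).
\end{equation}
\end{definition}

\begin{example}
i) A closed form $\omega\in\Omega^{n+1}(M)$ gives the closed IM form
$\sigma(X)=\iota_X\omega$ on $TM$. The form $\omega$ is called
\emph{$n$-plectic}, or multisymplectic, if $\sigma$ is injective.

ii) Let $L\subset TM\oplus\wedge^nT^*M$ be a subbundle which is isotropic for
the pairing $\iota_X\eta+\iota_Y\xi$ and involutive for the Dorfman bracket
$[X,Y]+\cL_X\eta-\iota_Yd\xi$. Then $L$ is a Lie algebroid \cite[\S3]{Z}, and
$\sigma(X+\xi):=-\xi$ satisfies \eqref{eq:IM}. This covers the higher Dirac
structures of \cite{Z} and of \cite{BMR}. The subbundle $\{X-\iota_X\omega\}$
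gives back i).

iii) The graph of a multivector field of top degree $n+1$ is an instance of ii)
\cite[\S3.1]{Z}. At a zero of the multivector field $\rho$ vanishes and $\sigma$
does not. So in this case $\sigma$ is not given by contraction with any form on
$M$.
\end{example}

Let $\sV$ be the graded vector space with
\[
\sV^0=\Gamma(A)\oplus\Omega^{n-1}(M)=\Gamma(E_A),\qquad
\sV^i=\Omega^{n-1+i}(M)\quad(1-n\le i<0).
\]
We write its homogeneous elements as $(a,\alpha)$, with $a=0$ in negative
degrees. We call $a$ the \emph{$A$-component} and $\alpha$ the \emph{form
component}.

\subsection{The observables}
Let $\sH\subset\sV$ be the subspace that agrees with $\sV$ in negative degrees
and has $\sH^0=\{(a,\alpha):d\alpha=-\sigma(a)\}$.

\begin{definition}
The algebra of observables $L_\infty(A,\sigma)$ is $\sH$ with the following
brackets. In negative degrees $l_1=d$. For $k\ge2$ the bracket $l_k$ vanishes
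unless all its entries $v_i=(a_i,\alpha_i)$ have degree zero, and then
\begin{align*}
l_2(v_1,v_2)&=\big([a_1,a_2],\,-\iota_{a_1}\sigma(a_2)\big),\\
l_k(v_1,\dots,v_k)&=(-1)^{k+1}\iota_{a_1}\cdots\iota_{a_{k-1}}\sigma(a_k)
\qquad(k\ge3).
\end{align*}
\end{definition}

The bracket $l_2$ takes values in $\sH^0$. Indeed $d\sigma(a_i)=0$, so
\eqref{eq:IM} gives $\sigma([a_1,a_2])=d\iota_{a_1}\sigma(a_2)$.

For a closed form $\omega$ we write $L_\infty(M,\omega)$. Reversing the order of
the contractions turns the form component of $l_k$ into
$-(-1)^{k(k+1)/2}\iota_{X_k}\cdots\iota_{X_1}\omega$. So we get Rogers' algebra
\cite{R1} when $\omega$ is $n$-plectic, and its version with Hamiltonian pairs
\cite{CFRZ,FRS} in general. For isotropic involutive subbundles, \cite{Z} uses
the quotient obtained by forgetting $a$. The two versions agree when $\sigma$ is
injective. Remark \ref{rem:sharp} explains why pairs are needed otherwise.

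\subsection{The Courant-type algebra}
Define the Bernoulli numbers by $z/(e^z-1)=\sum_jB_jz^j/j!$. For
$e_i=(a_i,\beta_i)\in\sV^0$ put
$\langle e_1,e_2\rangle_\pm=\frac12(\iota_{a_1}\beta_2\pm\iota_{a_2}\beta_1)$.

\begin{definition}\label{def:courant}
The algebra $L_\infty(E_A,\sigma)$ is $\sV$ with the following brackets, where
$f$ has negative degree:
\begin{align*}
\mu_1(f)&=df,\\
\mu_2(e_1,e_2)&=\big([a_1,a_2],\ \cL_{a_1}\beta_2-\cL_{a_2}\beta_1
 -d\langle e_1,e_2\rangle_-+\iota_{a_1}\sigma(a_2)\big),\\
\mu_2(e_1,f)&=\tfrac12\cL_{a_1}f,\\
\mu_3(e_1,e_2,e_3)&=-\tfrac13\langle\mu_2(e_1,e_2),e_3\rangle_+
 +\text{cyclic permutations},\\
\mu_3(e_1,e_2,f)&=-\tfrac16\big(\tfrac12(\iota_{a_1}\cL_{a_2}
 -\iota_{a_2}\cL_{a_1})+\iota_{[a_1,a_2]}\big)f .
\end{align*}
For $k\ge4$ and $v_i=(a_i,\beta_i)$, the bracket $\mu_k(v_1,\dots,v_k)$ is
\begin{equation}\label{eq:muk}
\frac{12B_{k-1}}{(k-1)(k-2)}\sum_{\pi}\operatorname{sgn}(\pi)\,
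\iota_{a_{\pi(1)}}\cdots\iota_{a_{\pi(k-3)}}\,
\mu_3(v_{\pi(k-2)},v_{\pi(k-1)},v_{\pi(k)}),
\end{equation}
where $\pi$ runs over the $(k-3,3)$-unshuffles. It vanishes for even $k\ge 4$.
\end{definition}

\begin{remark}
For a closed form $\omega$ this is the algebra $L_\infty(E^n,\omega)$ of
\cite[\S3.3]{MZ}. For $k\le3$ the formulae are the same. For odd $k\ge5$, use
$\mu_3(X_1,X_2,X_3)=-\frac12\iota_{X_1}\iota_{X_2}\iota_{X_3}\omega$ and reverse
the order of the contractions in \eqref{eq:muk}. For vector fields $X_i$ and a
form $\beta$ this gives
\begin{align*}
\mu_k(X_1,\dots,X_k)&=(-1)^{\frac{k+1}2}kB_{k-1}\,
 \iota_{X_k}\cdots\iota_{X_1}\omega,\\
\mu_k(\beta,X_1,\dots,X_{k-1})&=(-1)^{\frac{k+1}2}\frac{12B_{k-1}}{(k-1)(k-2)}
 \sum_{i<j}(-1)^{i+j+1}\\
&\qquad\cdot\iota_{X_{k-1}}\cdots\widehat{\iota_{X_j}}\cdots
 \widehat{\iota_{X_i}}\cdots\iota_{X_1}\,\mu_3(\beta,X_i,X_j).
\end{align*}
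These are the values listed there, and they determine $\mu_k$.
\end{remark}

\section{Extending the Miti--Zambon embedding}\label{sec:emb}

In this section we prove Result A), which is Theorem \ref{thm:emb}.

\subsection{Strategy}
We pass through a third family of brackets on $\sV$. For
$e_i=(a_i,\gamma_i)\in\sV^0$ and $f$ of negative degree, its non-zero values are
\begin{align*}
\nu_1(f)&=df,\qquad\qquad \nu_2(e_1,f)=\cL_{a_1}f,\\
\nu_2(e_1,e_2)&=\big([a_1,a_2],\ \cL_{a_1}\gamma_2-\cL_{a_2}\gamma_1
 +\iota_{a_1}\sigma(a_2)\big),\\
\nu_k(e_1,\dots,e_k)&=\iota_{a_1}\cdots\iota_{a_{k-1}}\sigma(a_k)\qquad(k\ge3).
\end{align*}
For $\sigma=0$ this is the semidirect product of $\Gamma(A)$ with the truncated
de Rham complex. We construct an embedding $J$ and an isomorphism $\Theta$,
\[
(\sH,l)\xrightarrow{\ J\ }(\sV,\nu)\xrightarrow{\ \Theta\ }(\sV,\mu),
\]
and take $\psi=\Theta\circ J$.

\subsection{Cartan calculus with a formal $(n+1)$-form}
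Let $C:=\Omega(M)[n]\oplus\RR w$, where $p$-forms have degree $p-n$ and $w$ is a
symbol of degree $1$. Extend the Cartan operators to $C$ by
\[
dw=0,\qquad\iota_aw=\sigma(a),\qquad\cL_aw=d\sigma(a).
\]
Then $d^2=0$ and $[d,\iota_a]=\cL_a$. The equations \eqref{eq:IM} say that
\begin{equation}\label{eq:cartan}
[\iota_a,\iota_b]=0,\qquad[\cL_a,\iota_b]=\iota_{[a,b]}
\end{equation}
hold on $w$, so they hold on all of $C$. We have
$\sV[1]=\Gamma(A)[1]\oplus C^{<0}$. Denote by $\pr$ the projection of $C$ onto
$C^{<0}$.

Let $R$ act on $C\otimes R$ by left multiplication, so that
$rc=(-1)^{|r||c|}cr$. A point $a=\sum a_ir_i$ of $\Gamma(A)[1]$ has $|r_i|=1$.
It determines the element $Z:=\frac12\sum[a_i,a_j]r_jr_i$ and the operators
\[
\iota:=\sum\iota_{a_i}r_i,\qquad\cL:=\sum\cL_{a_i}r_i,\qquad
\kappa:=\tfrac12\sum\iota_{[a_i,a_j]}r_jr_i
\]
on $C\otimes R$, of degrees $0$, $1$ and $1$. Explicitly, for $c\in C\otimes R$
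of total degree $|c|$,
\begin{equation}\label{eq:explicit}
\begin{gathered}
\iota^kc=(-1)^{k|c|}\sum(\iota_{a_{i_1}}\cdots\iota_{a_{i_k}}c)\,
 r_{i_k}\cdots r_{i_1},\\
\cL c=(-1)^{|c|}\sum(\cL_{a_i}c)\,r_i,\qquad
2\kappa c=\sum(\iota_{[a_i,a_j]}c)\,r_jr_i .
\end{gathered}
\end{equation}
The operator $\iota$ is nilpotent, so it can be substituted in any power series.

\begin{lemma}\label{lem:calculus}
The operators $\kappa$ and $\iota$ commute, and $(d+\cL)^2=-[d,\kappa]$. For any
power series $g$,
\[
d\,g(\iota)=g(\iota)d+g'(\iota)\cL+g''(\iota)\kappa,\qquad
\cL\,g(\iota)=g(\iota)\cL+2g'(\iota)\kappa .
\]
In particular $e^{-\iota}d=(d+\cL+\kappa)e^{-\iota}$.
\end{lemma}
\begin{proof}
The $r_i$ anticommute with each other, with $d$ and with the $\iota_{a_j}$, and
they commute with the $\cL_{a_j}$. So \eqref{eq:cartan} gives
\[
[d,\iota]=\cL,\qquad
[\cL,\iota]=\sum[\cL_{a_i},\iota_{a_j}]\,r_jr_i=2\kappa,\qquad[\kappa,\iota]=0 .
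\]
The two displayed formulae follow for $g=z^k$ by induction on $k$, and the last
claim is the case $g=e^z$. Finally $[d,\cL]=0$, so $(d+\cL)^2=\cL^2$ and
$2[d,\kappa]=[d,[\cL,\iota]]=-2\cL^2$.
\end{proof}

Replacing $a$ by $a+Z\varepsilon$ replaces $\iota$ by $\iota+\kappa\varepsilon$
and $\cL$ by $\cL+[d,\kappa]\varepsilon$. By \eqref{eq:eps}, the derivatives at
a point $(a,\alpha)$ of $\sV[1]$ in a direction $(Z,\eta)$ are therefore
\begin{equation}\label{eq:D}
\begin{gathered}
D\big(g(\iota)\alpha\big)=g'(\iota)\kappa\alpha+g(\iota)\eta,\qquad
D\big(g(\iota)w\big)=-g'(\iota)\kappa w,\\
D(\cL\alpha)=[d,\kappa]\alpha+\cL\eta .
\end{gathered}
\end{equation}

\subsection{The generating functions of the brackets}
For a point $(a,\alpha)$ of $\sV[1]$ let $\alpha^{(p)}$ be the part of $\alpha$
of form degree $p$, and put
\[
F:=d\alpha^{(n-1)}-\iota w .
\]
If $\sum(a_i,\alpha_i)r_i$ is the part of the point lying in $\sV^0\otimes R$,
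then $F=\sum(d\alpha_i+\sigma(a_i))r_i$. Hence \emph{the points of $\sH[1]$ are
the points with $F=0$}.

By \eqref{eq:explicit}, for $k\ge2$ the terms of $l_k(x,\dots,x)$ and
$\nu_k(x,\dots,x)$ that contain $\sigma$ are $-\iota^kw$ and $(-\iota)^kw$
respectively. Summing over $k$, and using $F=0$ in the first line, we get
\begin{align}
l(a,\alpha)&=\big(Z,\ d\alpha-(e^{\iota}-1)w\big),\label{eq:l}\\
\nu(a,\gamma)&=\big(Z,\ \pr\big[(d+\cL)\gamma+e^{-\iota}w\big]\big)
 \label{eq:nu}\\
&=\big(Z,\ (d+\cL)\gamma+(e^{-\iota}-1)w-F\big).\notag
\end{align}
For $\mu$ we need the power series
\[
q(z):=\sum_{j\ge2}\frac{B_j}{j!}z^{j-2},\qquad
b(z):=\frac z{1-e^{-z}}=1+\frac z2+z^2q(z).
\]

\begin{lemma}\label{lem:mu}
Let $x=(a,\beta)$ be a point of $\sV[1]$ and $W:=\cL\beta-\iota F$. Then
\begin{align}
\mu(x)&=\big(Z,\ \pr d\beta+\tfrac12W+q(\iota)(\iota W-2\kappa\beta)\big)
 \label{eq:mu1}\\
&=\big(Z,\ d\beta-\iota w+(\tfrac12+\iota q(\iota))\cL\beta
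 -2q(\iota)\kappa\beta-b(\iota)F\big).\label{eq:mu2}
\end{align}
\end{lemma}
\begin{proof}
Write $x=\sum e_ir_i+f$, where $e_i=(a_i,\beta_i)\in\sV^0$ and $f$ is the part
of form degree at most $n-2$. Clearly $\mu_1(x)=\pr d\beta$. By
\eqref{eq:explicit},
\[
W=\cL f+\sum\big(\cL_{a_i}\beta_j+\iota_{a_i}d\beta_j
 +\iota_{a_i}\sigma(a_j)\big)r_jr_i .
\]
By Cartan's formula, the skew-symmetrization in $i,j$ of the term in brackets is
the form component $\beta_{ij}$ of $\mu_2(e_i,e_j)$. Hence $\mu_2(x,x)=(2Z,W)$.
Since $W$ is odd, \eqref{eq:explicit} also gives
\begin{align*}
\iota W-2\kappa\beta={}&-\sum\big(\iota_{a_k}\beta_{ij}
 +\iota_{[a_i,a_j]}\beta_k\big)r_kr_jr_i\\
&-\sum\big(\iota_{a_i}\cL_{a_j}f+\iota_{[a_i,a_j]}f\big)r_jr_i
 \;=\;2\mu_3(x,x,x).
\end{align*}
For odd $k\ge5$, each of the $\binom k3$ unshuffles in \eqref{eq:muk}
contributes $\iota^{k-3}\mu_3(x,x,x)$. Thus
\[
\mu_k(x,\dots,x)=2kB_{k-1}\,\iota^{k-3}\mu_3(x,x,x).
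\]
This also holds for $k=3$ and for even $k\ge4$. Dividing by $k!$ and summing
gives \eqref{eq:mu1}. To obtain \eqref{eq:mu2}, insert the definition of $W$ and
$\pr d\beta=d\beta-\iota w-F$.
\end{proof}

\subsection{Comparing the three families}

\begin{lemma}\label{lem:nu}
The family $\nu$ is an $L_\infty[1]$-structure.
\end{lemma}
\begin{proof}
The $A$-component of $D\nu_x(\nu(x))$ vanishes by the Jacobi identity of
$\Gamma(A)$. Put $\eta=(d+\cL)\gamma+e^{-\iota}w$. The operator $d+\cL$
preserves the kernel of $\pr$. So by \eqref{eq:D} and Lemma \ref{lem:calculus}
the form component is
\begin{align*}
\pr\big[(d+\cL)\eta+[d,\kappa]\gamma+\kappa e^{-\iota}w\big]
&=\pr\big[(d+\cL+\kappa)e^{-\iota}w\big]\\
&=\pr\big[e^{-\iota}dw\big]=0.\qedhere
\end{align*}
\end{proof}

If $g(0)=1$, then $(a,\alpha)\mapsto(a,g(\iota)\alpha)$ is the generating
function of a degree $0$ family whose linear part is the identity. It does not
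change $\alpha^{(n-1)}$, so it does not change $F$.

\begin{proposition}\label{prop:J}
The family $J(a,\alpha):=(a,e^{-\iota}\alpha)$, from $\sH[1]$ to $\sV[1]$,
intertwines $l$ and $\nu$.
\end{proposition}
\begin{proof}
Put $\gamma=e^{-\iota}\alpha$. By \eqref{eq:D}, \eqref{eq:l} and Lemma
\ref{lem:calculus}, the form component of $DJ_x(l(x))$ is
\[
-\kappa\gamma+e^{-\iota}d\alpha+(e^{-\iota}-1)w=(d+\cL)\gamma+(e^{-\iota}-1)w .
\]
Since $F=0$, this is the form component of $\nu(a,\gamma)$. Both $A$-components
are $Z$.
\end{proof}

\begin{proposition}\label{prop:Theta}
The family $\Theta(a,\gamma):=(a,b(\iota)\gamma)$ intertwines $\nu$ and $\mu$.
\end{proposition}
\begin{proof}
Put $u(z):=1/b(z)=(1-e^{-z})/z$ and $\beta=b(\iota)\gamma$, so that
$\gamma=u(\iota)\beta$. We omit the argument $\iota$ of power series. By
\eqref{eq:D} and \eqref{eq:nu}, the form component of $D\Theta_x(\nu(x))$ is
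\[
b'u\,\kappa\beta+b\,(d+\cL)u\beta-\iota w-bF .
\]
By Lemma \ref{lem:calculus} and $b'u=-bu'$, this equals
\begin{equation}\label{eq:push}
d\beta-\iota w+(1+bu')\,\cL\beta+b\,(u'+u'')\,\kappa\beta-bF .
\end{equation}
Differentiating $zu=1-e^{-z}$ once and twice gives
\[
u+zu'=1-zu,\qquad z(u'+u'')=-u-2u' .
\]
Multiply both equations by $b$. The first becomes $bu'=-\frac12+zq$, and then
the second becomes $b(u'+u'')=-2q$. So \eqref{eq:push} is the form component of
\eqref{eq:mu2}. Both $A$-components are $Z$.
\end{proof}

\subsection{The $L_\infty$-embedding}

\begin{theorem}\label{thm:emb}
Let $\sigma$ be a closed IM $(n+1)$-form on a Lie algebroid $A$. Then
$L_\infty(A,\sigma)$ and $L_\infty(E_A,\sigma)$ are $L_\infty$-algebras, and the
latter is $L_\infty$-isomorphic to $(\sV,\nu)$. The generating function
\begin{equation}\label{eq:psi}
\psi(a,\alpha)=\Big(a,\ \frac{\iota}{e^\iota-1}\,\alpha\Big)
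\end{equation}
defines an $L_\infty$-embedding
$\psi\colon L_\infty(A,\sigma)\to L_\infty(E_A,\sigma)$. Its first component is
the inclusion $\sH\subset\sV$. For $k\ge2$ and $v_i=(a_i,\alpha_i)$,
\[
\psi_k(v_1,\dots,v_k)=B_{k-1}\sum_{j=1}^k(-1)^{k-j}
\iota_{a_1}\cdots\widehat{\iota_{a_j}}\cdots\iota_{a_k}\alpha_j .
\]
\end{theorem}
\begin{proof}
The map $J_1$ is injective and $\Theta_1$ is bijective. So the first assertion
follows from Lemma \ref{lem:nu}, Propositions \ref{prop:J} and
\ref{prop:Theta}, and Remark \ref{rem:cancel}. Since $b(z)e^{-z}=z/(e^z-1)$, the
morphism $\Theta\circ J$ has generating function \eqref{eq:psi}. To obtain
$\psi_k$, take the coefficient of $r_k\cdots r_1$ in
$\frac{B_{k-1}}{(k-1)!}\iota^{k-1}\alpha$, using \eqref{eq:explicit}.
\end{proof}

For an $n$-plectic form these are the components found in \cite[\S4.5]{MZ}.

\section{Gauge transformations}\label{sec:gauge}

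In this section we prove Result C). Fix any $B\in\Omega^n(M)$, and put
$\sigma_B(a):=\sigma(a)+\iota_adB$. This is again a closed IM form, and the
formulae of \S\ref{sec:emb} apply to it with $w+dB$ in place of $w$. We denote
its embedding by $\psi^B$.

\begin{lemma}
The map $\tau_B(a,\beta):=(a,\beta+\iota_aB)$ is a strict isomorphism from
$L_\infty(E_A,\sigma)$ to $L_\infty(E_A,\sigma_B)$.
\end{lemma}
\begin{proof}
On points, $\tau_B$ replaces $\beta$ by $\beta+\iota B$. If we also replace $w$
by $w+dB$, then $F$ becomes $F+\cL B$. Hence $W$ becomes
$W+[\cL,\iota]B=W+2\kappa B$, while $\iota W-2\kappa\beta$ and $\pr d\beta$ do
not change. By \eqref{eq:mu1}, $\mu(x)$ becomes
$\mu(x)+(0,\kappa B)=\tau_B(\mu(x))$.
\end{proof}

The elements $(a,\alpha)\in\sH$ with $\cL_aB=0$ form a subalgebra
$L_\infty(A,\sigma)^B$ of $L_\infty(A,\sigma)$. It contains all elements of
negative degree.

\begin{theorem}\label{thm:gauge}
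The generating function $G_B(a,\alpha):=(a,\alpha+(e^\iota-1)B)$ defines an
$L_\infty$-morphism from $L_\infty(A,\sigma)^B$ to $L_\infty(A,\sigma_B)$. The
square
\[
\begin{tikzcd}[column sep=large]
L_\infty(A,\sigma)^B\ar[r,hook]\ar[d,"G_B"']
 &L_\infty(A,\sigma)\ar[d,"\tau_B\circ\psi"]\\
L_\infty(A,\sigma_B)\ar[r,"\psi^B"]&L_\infty(E_A,\sigma_B)
\end{tikzcd}
\]
commutes, and it is a pullback in the category of $L_\infty$-algebras and
$L_\infty$-morphisms.
\end{theorem}
\begin{proof}
Let $(a,\alpha)$ be a point of $L_\infty(A,\sigma)[1]$. Regard \eqref{eq:psi} as
a formula on all of $\sV[1]$. Then the equation
$\tau_B\psi(a,\alpha)=\psi^B(\tilde a,\tilde\alpha)$ says that $\tilde a=a$ and
\[
\frac\iota{e^\iota-1}\,\alpha+\iota B=\frac\iota{e^\iota-1}\,\tilde\alpha .
\]
Its unique solution is $(\tilde a,\tilde\alpha)=G_B(a,\alpha)$. The quantity $F$
of this solution, computed with $w+dB$, is $\cL B$. So the solution is a point
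of $L_\infty(A,\sigma_B)[1]$ if and only if $(a,\alpha)$ is a point of
$L_\infty(A,\sigma)^B[1]$.

It follows that $G_B$ is well defined and that the square commutes. By Remark
\ref{rem:cancel}, $G_B$ is a morphism. It also follows that if two morphisms
$f,\tilde f$ with the same source satisfy $\tau_B\psi f=\psi^B\tilde f$, then
$f$ takes values in $L_\infty(A,\sigma)^B$ and $\tilde f=G_B\circ f$. This is
the universal property.
\end{proof}

A \emph{homotopy moment map} \cite{CFRZ} for an action $\xi\mapsto X_\xi$ of a
Lie algebra $\mathfrak g$ is an $L_\infty$-morphism
$\mathfrak g\to L_\infty(M,\omega)$ whose vector field component is the action.
Theorem \ref{thm:gauge} and \eqref{eq:explicit} give:

\begin{corollary}
Let $f$ and $\tilde f$ be homotopy moment maps for the same action, with respect
to $\omega$ and $\omega+dB$. Then $\tau_B\circ\psi\circ f=\psi^B\circ\tilde f$
if and only if $B$ is invariant and, for all $k$,
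\[
\tilde f_k(\xi_1,\dots,\xi_k)=f_k(\xi_1,\dots,\xi_k)
 +\iota_{X_{\xi_1}}\cdots\iota_{X_{\xi_k}}B .
\]
\end{corollary}

This twisting of moment maps comes from \cite[\S7.2]{FLZ}, and the ``if'' part
is the result of \cite[\S5]{MZ}.

\section{Uniqueness of the embedding}\label{sec:unique}

In this section we prove Result B), which is Theorem \ref{thm:unique}.

\subsection{Natural morphisms}
Let $\CIM$ be the category of Lie algebroids with a closed IM $(n+1)$-form. An
arrow $(A,\sigma)\to(A',\sigma')$ is a Lie algebroid morphism $\Phi$, over a
smooth map $\phi$, such that $\sigma(a)=\phi^*\sigma'(\Phi(a))$ for all
$a\in A$. Elements $(a,\alpha)$ and $(a',\alpha')$ are \emph{related} by this
arrow if $\Phi\circ a=a'\circ\phi$ and $\alpha=\phi^*\alpha'$. We consider three
subcategories, in which $A=TM$:
\begin{itemize}
\item $\Ccl$ consists of all manifolds with a closed $(n+1)$-form, and all
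smooth maps with $\phi^*\omega'=\omega$;
\item $\Cnd\subset\Ccl$ consists of the $n$-plectic manifolds and the embeddings;
\item $\cC_m\subset\Ccl$ consists of the objects of dimension $m$ and the open
embeddings.
\end{itemize}

\begin{definition}
A \emph{natural operator} $\chi$ on one of these categories assigns to each
object a degree $0$ family $\chi^{A,\sigma}$ from $\sH[1]$ to $\sV[1]$, in such
a way that for every arrow each $\chi_k$ takes related entries to related
values. It is a \emph{natural morphism} if each $\chi^{A,\sigma}$ is an
$L_\infty$-morphism $L_\infty(A,\sigma)\to L_\infty(E_A,\sigma)$.

We call $\chi$ \emph{regular} if its values depend smoothly on finitely many
real parameters whenever the structure (on a fixed vector bundle) and the
entries do.
\end{definition}

Regularity is part of the usual definition of a natural operator \cite{KMS}. The
formulae of Theorem \ref{thm:emb} show that $\psi$ is a regular natural morphism
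on all four categories.

\begin{theorem}\label{thm:unique}
Let $\chi$ be one of the following:
\begin{itemize}
\item[i)] a regular natural morphism on $\cC_m$, where $m\ge n+1$;
\item[ii)] a regular natural morphism on $\Cnd$;
\item[iii)] any natural morphism on $\Ccl$;
\item[iv)] a regular natural morphism on $\CIM$.
\end{itemize}
Then $\chi=0$ or $\chi=\psi$.
\end{theorem}

We will use the first fundamental theorem of invariant theory
\cite[\S24]{KMS}: a $GL_m(\RR)$-invariant polynomial function of vectors
$v_j\in\RR^m$ and covectors $\xi_i$ is a polynomial in the $\xi_i(v_j)$. We also
need two propositions, proved in Appendices \ref{app:wheels} and \ref{app:reg}.

\begin{proposition}\label{prop:wheels}
Let $m\ge n+1$. Suppose that $P$ assigns to each $m$-manifold an $n$-linear map
$\vX(M)^n\to C^\infty(M)$, commutes with pullback by open embeddings, and takes
smooth families to smooth families. Then $P=0$.
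\end{proposition}

\begin{proposition}\label{prop:reg}
Every natural operator on $\Ccl$ is regular.
\end{proposition}

\subsection{A scaling argument}
The entries of $\chi$ are subject to the equation $d\alpha=-\sigma(a)$, so they
cannot be cut off or varied freely. We get around this by scaling them together
with $\sigma$.

By naturality it suffices to compute $\chi$ at the origin, for objects with
$A=\RR^m\times\RR^r$ over $\RR^m$. For $T\RR^m$ we use the standard
trivialization. Let $A_0$ be the Lie algebroid on the same bundle whose anchor
is constantly $\rho(0)$ and whose constant sections commute. A bar denotes the
constant section or form with the same value at the origin. When $\sigma=0$,
every section of $A$ lies in $\sH$, and so does every closed form of degree at
most $n-1$.

\begin{lemma}\label{lem:scaling}
Let $\chi$ be a regular natural operator on $\cC_m$ or on $\CIM$, and let
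$v_i=(a_i,\alpha_i)\in\sH$ be homogeneous. At the origin:
\begin{itemize}
\item[a)] the $A$-component of $\chi_1^{A,\sigma}(v_1)$ equals that of
$\chi_1^{A_0,0}(\bar a_1)$;
\item[b)] the form component of $\chi_k^{A,\sigma}(v_1,\dots,v_k)$ equals that of
\[
\chi_k^{A,0}(a_1,\dots,a_k)
+\sum_{j=1}^k\chi_k^{A_0,0}(\bar a_1,\dots,\bar a_{j-1},\bar\alpha_j,
\bar a_{j+1},\dots,\bar a_k).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $p_i$ be the form degree of $\alpha_i$, so that $a_i=0$ unless $p_i=n-1$.
The form in b) has degree $p=n-\sum_i(n-p_i)$, and we may assume $p\ge0$.

For a section, form or bundle map $T$, let $T^s$ be obtained by evaluating its
coefficient functions at $sx$ instead of $x$. For $s\in\RR$ let $A_s$ have
anchor $\rho^s$ and structure functions $s\,c_{ij}^k(sx)$, where $c_{ij}^k$ are
those of $A$. At $s=0$ this is the algebroid $A_0$ above, and if $A=T\RR^m$ then
$A_s=A$ for all $s$. Consider the data
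\begin{equation}\label{eq:family}
A_s,\qquad ts\,\sigma^s,\qquad(a_i^s,\ t\alpha_i^s),\qquad\qquad(t,s)\in\RR^2 .
\end{equation}
For $s=1$ and for $s=0$ they clearly consist of an object and of elements of its
space $\sH$.

For $s\ne0$ the map $(x,a)\mapsto(sx,sa)$ is an isomorphism $A_s\to A$. It pulls
$\sigma$ back to $s^{n+1}\sigma^s$, a section $a$ to $s^{-1}a^s$, and $\alpha_i$
to $s^{p_i}\alpha_i^s$. Hence the data with parameters $(ts^n,s)$ are the
pullback of the data with parameters $(t,1)$, with the $i$-th entry multiplied
by $s^{n-p_i}$. In particular \eqref{eq:family} is a smooth family of objects
and entries on all of $\RR^2$.

Apply $\chi_k$ to \eqref{eq:family}, and let $K(t,s)$ be the form component at
the origin. It is smooth by regularity. Naturality and multilinearity give
\[
K(ts^n,s)=s^{\sum_i(n-p_i)}\,s^p\,K(t,1)=s^nK(t,1)\qquad(s\ne0).
\]
Taking $t=1$ and $t=0$ we get
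\[
K(1,1)-K(0,1)=\lim_{s\to0}\frac{K(s^n,s)-K(0,s)}{s^n}=\partial_tK(0,0).
\]
Now $K(0,1)$ is the first term in b). Expanding $K(t,0)$ by multilinearity shows
that $\partial_tK(0,0)$ is the second.

For $k=1$, let $Y(t,s)$ be the $A$-component at the origin. In the same way
$Y(s^n,s)=Y(1,1)$ for $s\neq0$. Letting $s\to0$ gives a).
\end{proof}

\begin{proposition}\label{prop:operators}
Let $\chi$ be a regular natural operator on $\cC_m$, with $m\ge n+1$. There are
real numbers $c$ and $e_{j,p}$, independent of $(M,\omega)$, such that the
generating function of $\chi$ is
\begin{equation}\label{eq:operators}
\chi(a,\alpha)=\Big(ca,\ \sum_{0\le j\le p\le n-1}e_{j,p}\,\iota^j\alpha^{(p)}\Big).
\end{equation}
\end{proposition}
\begin{proof}
For $\omega=0$ and $k\le n$, the form component of $\chi_k(X_1,\dots,X_k)$ has
degree $n-k$. Evaluating it on $n-k$ further vector fields gives an operator as
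in Proposition \ref{prop:wheels}. So the first term in Lemma \ref{lem:scaling}
b) vanishes. By that lemma and graded symmetry, $\chi$ is then determined by the
following values at the origin of $(\RR^m,0)$, on constant entries:
\begin{itemize}
\item the vector field component of $\chi_1(X)$;
\item the form component of $\chi_{j+1}(X_1,\dots,X_j,\alpha)$, for a $p$-form
$\alpha$ with $j\le p$.
\end{itemize}
Both are $GL_m(\RR)$-equivariant. So the first is a multiple of $X$. In the
second take $\alpha=\xi_1\wedge\dots\wedge\xi_p$ and evaluate on vectors
$X_{j+1},\dots,X_p$. By the first fundamental theorem and skew-symmetry in the
$\xi_i$, the result is a multiple of $\det(\xi_i(X_l))$. So the second is a
multiple of $\iota_{X_1}\cdots\iota_{X_j}\alpha$.

The right hand side of \eqref{eq:operators} is a regular natural operator, and
for suitable constants it has the same values. Hence it equals $\chi$.
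\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

\subsubsection*{Case i)}
Write $\chi$ as in \eqref{eq:operators}, and first take
$(M,\omega)=(\RR^m,0)$. Here the condition $F=0$ reads $d\alpha^{(n-1)}=0$, and
\eqref{eq:operators} preserves it. Multiplying the form component by the series
$(e^z-1)/z$ at $z=c\iota$, we can therefore write $\chi=\psi\circ\vartheta$,
where
\[
\vartheta(a,\alpha)=\Big(ca,\ \sum_{0\le j\le p\le n-1}
 e'_{j,p}\,\iota^j\alpha^{(p)}\Big)
\]
takes values in $\sH$. By Remark \ref{rem:cancel}, $\vartheta$ is an
endomorphism of $L_\infty(\RR^m,0)$. By \eqref{eq:D} and \eqref{eq:l} this means
that $cZ=c^2Z$, so $c\in\{0,1\}$, and that
\begin{equation}\label{eq:endo}
\sum e'_{j,p}\big(j\,\iota^{j-1}\kappa\,\alpha^{(p)}+\iota^jd\alpha^{(p-1)}\big)
=\sum e'_{j,p}\,d\,\iota^j\alpha^{(p)} .
\end{equation}
The part of \eqref{eq:endo} of degree $0$ in $a$ shows that all $e'_{0,p}$ are
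equal to one number $\lambda$.

We claim that $e'_{j,p}=0$ for $j\ge1$, and argue by induction on $j$. Recall
that $\kappa$ is quadratic in $a$. So in the part of \eqref{eq:endo} of degree
$j$ in $a$, the terms with $\kappa$ have the coefficients $(j-1)e'_{j-1,p}$,
which vanish. What remains gives
\[
e'_{j,p}\;d\,\iota_{X_1}\cdots\iota_{X_j}\alpha=0
\]
for all vector fields $X_i$ and all closed $p$-forms $\alpha$. Take
$\alpha=dx^1\wedge\dots\wedge dx^p$, $X_1=x^m\partial_1$, and $X_i=\partial_i$
for $2\le i\le j$. Since $p<m$, the form
\[
d\,\iota_{X_1}\cdots\iota_{X_j}\alpha=\pm\,dx^m\wedge dx^{j+1}\wedge\dots\wedge dx^p
\]
is not zero. This proves the claim.

The constants in \eqref{eq:operators} do not depend on the object. So for every
$(M,\omega)$, the form component of $\chi(a,\alpha)$ is
$\lambda\sum_j\frac{B_j}{j!}(c\iota)^j\alpha$. In particular
\[
\chi_1(X,\alpha)=(cX,\lambda\alpha),\qquad
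\chi_2(v_1,v_2)=-c\lambda\langle v_1,v_2\rangle_-
\]
for $v_i=(X_i,\alpha_i)\in\sH^0$. The morphism equation of arity two is
\[
\chi_1(l_2(v_1,v_2))=\mu_2(\chi_1v_1,\chi_1v_2)+d\chi_2(v_1,v_2).
\]
Using $d\alpha_i=-\iota_{X_i}\omega$, its form component reads
\[
-\lambda\,\iota_{X_1}\iota_{X_2}\omega=(c^2-2c\lambda)\,\iota_{X_1}\iota_{X_2}\omega .
\]
Now take $\omega=dx^1\wedge\dots\wedge dx^{n+1}$ on $\RR^m$ and
$X_i=\partial_i$. We get $\lambda=0$ if $c=0$, and $\lambda=1$ if $c=1$. Hence
$\chi=0$ or $\chi=\psi$.

\subsubsection*{Case ii)}
We extend $\chi$ to degenerate forms and apply case i). Let $(M,\omega)$ be an
object of $\cC_m$, with $m\ge n+1$. Let
$\pi\colon\widehat M=\wedge^nT^*M\to M$ be the projection, $z$ the zero section,
and $\theta=\sum p_I\,dx^I$ the tautological $n$-form.

The form $\hat\omega:=\pi^*\omega+d\theta$ is $n$-plectic. Indeed, suppose
$\iota_v\hat\omega=0$. The terms containing the $dp_I$ show that $\pi_*v=0$.
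Then $\iota_v\hat\omega=\sum dp_I(v)\,dx^I$, so $v=0$.

The natural lift $\hat X$ of a vector field $X$ preserves $\theta$ and is
tangent to the zero section. So $(X,\alpha)\mapsto(\hat X,\pi^*\alpha)$ is a
strict morphism from $L_\infty(M,\omega)$ to
$L_\infty(\widehat M,\pi^*\omega)^\theta$. Composing it with the morphism
$G_\theta$ of Theorem \ref{thm:gauge} gives an $L_\infty$-morphism
\[
\Lambda\colon L_\infty(M,\omega)\to L_\infty(\widehat M,\hat\omega).
\]
Define $\res(Y,\beta):=(\pi_*(Y\circ z),z^*\beta)$ and
\[
\tilde\chi^{M,\omega}:=\res\circ\chi^{\widehat M,\hat\omega}\circ\Lambda .
\]
All these constructions commute with open embeddings and preserve smooth
families. So $\tilde\chi$ is a regular natural operator on $\cC_m$.

Since $\theta$ vanishes along the zero section, $z^*\hat\omega=\omega$. For the
same reason each $v$ is $z$-related to $\Lambda_1(v)$, and $0$ is $z$-related to
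the values of $\Lambda_k$ for $k\ge2$. If $\omega$ is $n$-plectic, then $z$ is
an arrow of $\Cnd$, and naturality gives
$\tilde\chi^{M,\omega}=\chi^{M,\omega}$.

Proposition \ref{prop:operators} now shows that on every $n$-plectic manifold of
dimension at least $n+1$, the vector field component of $\chi_1(X,\alpha)$ is a
constant multiple of $X$. Apply this to $\widehat M$. It follows that, for any
closed $\omega$, the morphism $\chi^{\widehat M,\hat\omega}\circ\Lambda$ takes
values among the elements whose vector field is tangent to the zero section. By
Definition \ref{def:courant} these elements form a subalgebra, on which $\res$
is a strict morphism. So $\tilde\chi$ is a natural morphism. By case i), for
each $m\ge n+1$ there is $c_m\in\{0,1\}$ such that $\chi=c_m\psi$ on all objects
of dimension $m$.

It remains to compare different dimensions. Let $M$ be any object, and let $M_0$
be $\RR^{n+1}$ with its volume form. With the sum of the two forms,
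$M\times M_0$ is an object of dimension at least $n+1$. So $\chi=c\psi$ on it,
with $c\in\{0,1\}$. The inclusions of the factors as slices are arrows, and
every observable on a factor is related to its obvious extension to the product.
Hence $\chi=c\psi$ on $M$ and on $M_0$. Since $\psi\ne0$ on $M_0$, we get
$c=c_{n+1}$, which does not depend on $M$.

\subsubsection*{Case iii)}
By Proposition \ref{prop:reg}, case i) applies to the restriction of $\chi$ to
each $\cC_m$ with $m\ge n+1$. We conclude by the last paragraph of case ii).

\subsubsection*{Case iv)}
By case iii) there is $c\in\{0,1\}$ such that the regular natural operator
$\delta:=\chi-c\psi$ vanishes on $\Ccl$. We apply Lemma \ref{lem:scaling} to
$\delta$.

For any Lie algebroid $A$, the anchor is an arrow $(A,0)\to(TM,0)$ over the
identity, and it relates $(a,\alpha)$ to $(\rho(a),\alpha)$. So the form
components of $\delta^{A,0}$ vanish. By part b) of the lemma, all form
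components of $\delta$ vanish.

Next regard $\RR^r$ as an abelian Lie algebra, that is, as a Lie algebroid over
a point. With $\sigma=0$, the projections $T\RR^r\to\RR^r\leftarrow A_0$ onto
the fiber are arrows. They are fiberwise isomorphisms, and they relate constant
sections to their values. Hence the $A$-component of $\delta_1$ vanishes on the
elements of $\RR^r$, and then on the constant sections of $A_0$. By part a) of
the lemma, $\delta=0$. \qed

\begin{remark}\label{rem:sharp}
i) The bound $m\ge n+1$ is sharp. For $m\le n$ we have $\omega=0$, and $\psi$
can be composed with the automorphisms $(X,\alpha)\mapsto(X,\lambda\alpha)$,
$\lambda\ne0$. Naturality cannot be dropped either: on a single manifold,
$\tau_B\circ\psi$ is an embedding between the same two algebras for every closed
$n$-form $B$.

ii) For $n\ge2$ we have $\psi_2\ne0$. So in none of the four cases is there a
strict natural embedding.

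iii) For degenerate forms the use of pairs cannot be avoided. A regular natural
morphism on $\cC_m$, $m\ge n+1$, that factors through the quotient
$(X,\alpha)\mapsto\alpha$ is different from $\psi$, hence it is zero.
\end{remark}

\appendix

\section{The proof of Proposition \ref{prop:wheels}}\label{app:wheels}

For differential operators the statement follows from the work of Markl
\cite[\S5]{Ma}. Steps 2 and 3 below are a direct version of his argument with
graphs containing a cycle. It suffices to work on $\RR^m$.

\subsection*{Step 1: $P$ is a differential operator}
In the notation of Lemma \ref{lem:scaling}, naturality gives
\[
P(X_1^s,\dots,X_n^s)(0)=s^nP(X_1,\dots,X_n)(0)\qquad(s\ne0).
\]
By Taylor's formula, $X_i^s=\sum_{r=0}^ns^rX_i^{[r]}+s^{n+1}Y_{i,s}$. Here
$X_i^{[r]}$ is the homogeneous part of degree $r$ of the Taylor series of $X_i$,
and $Y_{i,s}$ is a smooth family of vector fields. Since $P$ preserves smooth
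families, the terms containing some $Y_{i,s}$ are $O(s^{n+1})$. Comparing
coefficients of $s^n$ gives
\[
P(X_1,\dots,X_n)(0)=\sum_{r_1+\dots+r_n=n}P(X_1^{[r_1]},\dots,X_n^{[r_n]})(0).
\]
By translation invariance, $P$ is a differential operator with constant
coefficients.

\subsection*{Step 2: the symbol and its relations}
For covectors $\xi_i$ and vectors $v_i$ put $X_i=e^{\xi_i(x)}v_i$ and
$y_{ij}=\xi_i(v_j)$. The operator $P$ is determined by its symbol
$S:=P(X_1,\dots,X_n)(0)$. This is an invariant polynomial, linear in each $v_j$.
By the first fundamental theorem,
\[
S=\sum_gc_g\prod_{j=1}^ny_{g(j)\,j},
\]
where $g$ runs over the maps of $\{1,\dots,n\}$ to itself and $c_g\in\RR$.

Take one more vector field $X_0=e^{\xi_0(x)}v_0$. Naturality under its local
flow gives
\[
X_0\big(P(X_1,\dots,X_n)\big)=\sum_{i=1}^nP(X_1,\dots,[X_0,X_i],\dots,X_n).
\]
We have $[X_0,X_i]=e^{(\xi_0+\xi_i)(x)}(y_{i0}v_i-y_{0i}v_0)$. So at the origin
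\begin{equation}\label{eq:symbol}
\sum_{i=1}^ny_{i0}\,S=\sum_{i=1}^n\Big(y_{i0}\,S\big|_{\xi_i\to\xi_i+\xi_0}
-y_{0i}\,S\big|_{\xi_i\to\xi_i+\xi_0,\ v_i\to v_0}\Big).
\end{equation}
Because $m\ge n+1$, the numbers $y_{ij}$ with $0\le i,j\le n$ can be prescribed
arbitrarily. Hence \eqref{eq:symbol} is an identity of polynomials in the
$y_{ij}$.

Let $h$ be a map of $\{0,\dots,n\}$ to itself that takes the value $0$. The
monomial $\prod_{j=0}^ny_{h(j)\,j}$ does not occur on the left of
\eqref{eq:symbol}. For $i\ge1$, let $\mathsf t_i$ be the transposition of $0$
and $i$, and let $\mathsf r_i$ send $0$ to $i$ and fix $1,\dots,n$. The
vanishing of the coefficient of this monomial on the right reads
\begin{equation}\label{eq:relation}
\sum_{i\ge1,\ h(i)=0}c_{\,\mathsf r_i\circ h\circ\mathsf t_i}=
\begin{cases}
c_{\,\mathsf r_{h(0)}\circ h}&\text{if }h(0)\ne0,\\
0&\text{if }h(0)=0,
\end{cases}
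\end{equation}
where all compositions are restricted to $\{1,\dots,n\}$.

\subsection*{Step 3: all coefficients vanish}
Suppose not. Among the maps $g$ with $c_g\ne0$ choose one with the fewest
periodic points, and let $i$ be a periodic point of $g$.

If $g(i)=i$, put $h(0)=h(i)=0$ and $h=g$ elsewhere. Then \eqref{eq:relation}
says $c_g=0$, a contradiction.

Otherwise let $l\ne i$ be the point preceding $i$ on its cycle. Put $h(0)=g(i)$,
$h(i)=h(l)=0$, and $h=g$ elsewhere. Then \eqref{eq:relation} says
$c_g+c_{g'}=c_{g''}$, where $g'$ and $g''$ agree with $g$ outside $\{i,l\}$ and
\[
g'(l)=g''(l)=g(i),\qquad g'(i)=l,\qquad g''(i)=g(i).
\]
The cycles of $g'$ and of $g''$ are those of $g$, except that $i$ has been
removed from its cycle. By minimality $c_{g'}=c_{g''}=0$. So $c_g=0$, again a
contradiction. \qed

\section{The proof of Proposition \ref{prop:reg}}\label{app:reg}

Let $\omega_s$, $s\in\RR^d$, be a smooth family of closed forms on $M$, with
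smooth families of entries. We realize the whole family inside a single object.
Smoothness is a local question, so by naturality we may take $M=\RR^m$. Then
$\omega_s=dB_s$ for a smooth family $B_s$.

On $Y:=M\times\RR^d$ we regard families of forms as forms without $ds$, and
families of vector fields as vector fields tangent to the slices
$M\times\{s\}$. The closed form $\omega_Y:=dB$ restricts to $\omega_s$ on the
slice at $s$. Let $\pi\colon N\to Y$ be the subbundle of $\wedge^nT^*Y$ whose
elements restrict to zero on the slices. Let $\theta$ be the tautological form
on $N$, and put
\[
\omega_N:=\pi^*\omega_Y+d\theta .
\]

We lift an entry $f$ of negative degree to $\pi^*f$. For an entry $(X,\alpha)$
of degree zero, the form $\eta:=\iota_X\omega_Y+d\alpha$ on $Y$ restricts to
zero on the slices, so it is a section of $N$. Let $\eta^{\mathrm v}$ be the
vertical vector field on $N$ that translates by $\eta$. It satisfies
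$\iota_{\eta^{\mathrm v}}d\theta=\pi^*\eta$. The flow of $X$ preserves the
slices, so $X$ has a natural lift $\hat X$ to $N$, and $\cL_{\hat X}\theta=0$.
Therefore
\[
\iota_{\hat X-\eta^{\mathrm v}}\,\omega_N
=\pi^*(\iota_X\omega_Y-\eta)-d\iota_{\hat X}\theta
=-d\big(\pi^*\alpha+\iota_{\hat X}\theta\big).
\]
We lift $(X,\alpha)$ to the observable
$(\hat X-\eta^{\mathrm v},\ \pi^*\alpha+\iota_{\hat X}\theta)$. Let $(U,\beta)$
be the value of $\chi_k^{N,\omega_N}$ on the lifted entries.

The lifted vector fields are tangent to $N_s:=\pi^{-1}(M\times\{s\})$, and
$\theta$ pulls back to zero on $N_s$. So the inclusion and the projection are
arrows
\[
(N,\omega_N)\longleftarrow(N_s,\pi^*\omega_s)\longrightarrow(M,\omega_s)
\]
of $\Ccl$. They relate the restrictions of the lifted entries to the lifted
entries on one side, and to the given entries at $s$ on the other. Let
$z_s\colon M\to N$ be the zero section over the slice at $s$. By naturality
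under both arrows, the value of $\chi_k^{M,\omega_s}$ on the given entries is
$\big(\pi_*(U\circ z_s),\,z_s^*\beta\big)$. This depends smoothly on $s$. \qed

\end{document}
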